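\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cF}{\mathcal{F}_n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}_n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mt}{\varnothing}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A direct construction of wandering vectors\\
for free semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kennedy proved, using dual algebra techniques, that a free semigroup
algebra has a wandering vector unless it is a von Neumann algebra. We
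give a short proof that uses only elementary Hilbert space geometry.
The main step shows, by means of a single telescoping series, that if
a direct sum of two row isometries of size at least two has a wandering
vector, then so does one of the summands. We also recover Kennedy's
results on reflexivity and hyper-reflexivity.
\end{abstract}

\subjclass[2020]{Primary 47L80; Secondary 47L55, 47A15}

\maketitle

\section{Introduction}

A \emph{row isometry} of size $n$, where $1\leq n\leq\infty$, is a
family $S=(S_i)_{i=1}^{n}$ of operators on a Hilbert space $\cH$ with
$S_i^*S_j=\delta_{ij}I$. The unital algebra $\cS$ that it generates in
the weak operator topology is called a \emph{free semigroup algebra}.
A vector $z$ is \emph{wandering} for $S$, or for $\cS$, if the vectors
$S_wz$ are orthonormal, where $w$ ranges over all words in the indices.

These algebras were introduced by Davidson and Pitts \cite{DP99}. At
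one extreme is the non-commutative analytic Toeplitz algebra $\cL$,
which comes from the left regular representation and has an
orthonormal basis of wandering vectors. At the other are the
self-adjoint examples, which have no wandering vectors at all. These
are classical for $n=1$ \cite{Wer52}, and Read \cite{Rea05} constructed
one with $n=2$.

Davidson, Katsoulis and Pitts \cite{DKP01} asked whether a free
semigroup algebra of \emph{type L}, meaning one that is algebraically
isomorphic to $\cL$, must have a wandering vector. Kennedy \cite{Ken11}
showed that it must, and obtained a dichotomy: every free semigroup
algebra either has a wandering vector or is a von Neumann algebra.

Kennedy's proof follows the method of Brown \cite{Bro78}. It starts
from the structure theory in \cite{DKP01} and the factorization of
linear functionals on $\cL$. Estimates on the Fourier series of
non-commutative Toeplitz operators lead to a chain of approximate
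factorization lemmas in the predual of $\cS$, and an iteration then
turns approximate factorizations into exact ones. A more elaborate
argument of the same kind gives a stronger theorem, on absolutely
continuous row isometries, in \cite{Ken13}. The extension to directed
graphs in \cite{DDL19} proceeds by reduction to Kennedy's results. We
know of no other proof of the dichotomy.

In this paper we give a proof that needs none of this machinery. It is
easy to see that if $\cS$ is not self-adjoint, then some finite direct
sum of copies of $S$ has a wandering vector. For $n\geq2$ we show that
whenever a direct sum of two row isometries has a wandering vector,
one of the summands has one. The required vector is obtained from one
explicit series, \eqref{eq:x} below, and two estimates. There is no
successive correction of errors, and the basic tool is orthogonal
projection. For $n=1$ the spectral theorem is used instead. The proof
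occupies Sections \ref{sec:prelim} and \ref{sec:wandering}, and quotes
no result about free semigroup algebras.

Several ingredients have antecedents. The passage to a finite
ampliation is from \cite{DKP01}. The idea of choosing, in orthogonal
invariant subspaces, vectors that nearly lie in one summand is
Kennedy's \cite[Section 4]{Ken11}, and the device with words in Lemma
\ref{lem:small} appears in \cite[Section 4.4]{Ken13}. Lemma
\ref{lem:cutoff} is a version of the classical truncation by an outer
function, and is closely related to Popescu's factorization of positive
Toeplitz operators \cite{Pop89b}. What is new here is the use of the
differences of these truncations in place of the dual algebra argument.
They behave much like the analytic partitions of unity of Bourgain
\cite{Bou84}.

Kennedy also showed that a type L algebra with $n\geq2$ generators is
hyper-reflexive with constant at most $3$. In Section \ref{sec:hyper}
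we give a short deduction of this from the existence of a wandering
vector.

\section{Preliminaries}\label{sec:prelim}

Let $\mathbb{F}_n^+$ be the set of finite words in the indices,
including the empty word $\mt$, and write $S_w=S_{i_1}\cdots S_{i_k}$
for $w=i_1\cdots i_k$. The Fock space $\cF=\ell^2(\mathbb{F}_n^+)$ has
orthonormal basis $\{\xi_w\}$. The row isometry $L$ on $\cF$ is given
by $L_i\xi_w=\xi_{iw}$, and $\cL$ is its free semigroup algebra. The
direct sum of $m$ copies of $S$ is denoted by $S^{(m)}$.

A \emph{polynomial} is a finite formal sum $p=\sum p_ww$ with complex
coefficients. We write
\[
p(S)=\sum p_wS_w,\qquad
\|p\|_2=\Big(\sum|p_w|^2\Big)^{1/2}=\|p(L)\xi_\mt\|.
\]
Let $\cS_0$ be the weak operator closure of $\{p(S):p_\mt=0\}$. For $x$
in $\cH$, the closures of $\cS x$ and $\cS_0x$ are denoted by $\cS[x]$
and $\cS_0[x]$.

An \emph{intertwiner} for $S$ is a bounded operator $Y:\cF\to\cH$ with
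$YL_i=S_iY$ for all $i$. Each wandering vector $z$ determines an
isometric intertwiner $\xi_w\mapsto S_wz$, whose range is $\cS[z]$.

The next two lemmas are standard.

\begin{lem}\label{lem:szego}
Let $x^\circ$ be the component of a vector $x$ orthogonal to
$\cS_0[x]$. Then
\[
\|p(S)x^\circ\|=\|p\|_2\,\|x^\circ\|
\]
for every polynomial $p$. In particular, if
$\inf\{\|p(S)x\|:p_\mt=1\}>0$, then $\cS[x]$ contains a wandering
vector.
\end{lem}

\begin{proof}
Since $x^\circ\in\cS[x]$, for $w\neq\mt$ the vector $S_wx^\circ$ lies in
$\cS_0[x]$, and so is orthogonal to $x^\circ$. For distinct words $u$
and $v$, the operator $S_u^*S_v$ is $0$, $S_w$ or $S_w^*$ with
$w\neq\mt$. Hence the vectors $S_ux^\circ$ are pairwise orthogonal,
which gives the identity. The infimum equals $\|x^\circ\|$, and if it
is positive, then $x^\circ/\|x^\circ\|$ is wandering.
\end{proof}

\begin{lem}\label{lem:ampliation}
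If $\cS$ is not a von Neumann algebra, then $S^{(m)}$ has a wandering
vector for some finite $m$.
\end{lem}

\begin{proof}
We have $S_i^*S_w\in\cS$ for $w\neq\mt$, so $S_i^*\cS_0\subseteq\cS$.
If $I$ belonged to $\cS_0$, then $\cS$ would contain every $S_i^*$ and
be self-adjoint. Thus $I$ lies outside the strongly closed set $\cS_0$,
so there are $x_1,\dots,x_m$ with $\sum_j\|(I-A)x_j\|^2\geq1$ for all
$A$ in $\cS_0$. Apply Lemma \ref{lem:szego} to $S^{(m)}$ and
$(x_1,\dots,x_m)$.
\end{proof}

\section{Wandering Vectors}\label{sec:wandering}

Suppose that $S$ has a wandering vector, that $P$ is a projection
commuting with each $S_i$, and that $P\cH$ contains no wandering
vector. To find a wandering vector in $P^\perp\cH$, it suffices by
Lemma \ref{lem:szego} to find $x$ such that
\begin{equation}\label{eq:goal}
\|p(S)x\|\geq\|p\|_2\quad\text{and}\quad
\|Pp(S)x\|\leq\tfrac23\|p\|_2
\end{equation}
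for every polynomial $p$. Our first lemma provides wandering vectors
$z$ with $\|Pz\|$ small. These satisfy the first inequality, but not
necessarily the second. The second lemma perturbs such a vector so as
to gain the second inequality, possibly at the cost of the first. A
telescoping sum will satisfy both.

\begin{lem}\label{lem:small}
Let $n\geq2$, and let $P$ be a projection commuting with each $S_i$
such that $P\cH$ contains no wandering vector. If $z$ is wandering and
$\delta>0$, then $\cS[z]$ contains a wandering vector $z'$ with
$\|Pz'\|<\delta$.
\end{lem}

\begin{proof}
Since $\cS[Pz]\subseteq P\cH$, Lemma \ref{lem:szego} gives a polynomial
$p$ with $p_\mt=1$ and $\|p(S)Pz\|<\delta$. Let $d$ bound the lengths
of the words in $p$, and set
\[
z'=S_1^dS_2\,p(S)z/\|p\|_2.
\]
Then $\|Pz'\|<\delta$, because $\|p\|_2\geq1$.

A word of the form $w1^d2u$, with $u$ of length at most $d$, determines
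both $w$ and $u$. Otherwise it would contain two copies of $1^d2$
displaced by between $1$ and $d$ places, and the $2$ of the left copy
would fall on a $1$ of the right copy. Hence the vectors
$S_wz'=\sum_up_uS_{w1^d2u}z/\|p\|_2$ are unit vectors built from
disjoint parts of the orthonormal set $\{S_vz\}$, and $z'$ is
wandering.
\end{proof}

\begin{lem}\label{lem:cutoff}
Let $0<\epsilon\leq1$, and let $Y$ be an intertwiner for a row isometry
$S$ with $\|Y\xi_\mt\|\leq\epsilon^2$. Then there is $f$ in $\cF$ such
that
\[
\|f-\xi_\mt\|\leq\epsilon\quad\text{and}\quad
\|Yp(L)f\|\leq2\epsilon\|p\|_2
\]
for every polynomial $p$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:szego} to the row isometry $L\oplus S$ and the
vector $x=\xi_\mt\oplus\epsilon^{-1}Y\xi_\mt$. The subspace
$\{\xi\oplus\epsilon^{-1}Y\xi:\xi\perp\xi_\mt\}$ is closed and contains
$(L_w\oplus S_w)x$ for all $w\neq\mt$, so it contains $x^\circ-x$. Thus
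$x^\circ=f\oplus\epsilon^{-1}Yf$ with $f-\xi_\mt\perp\xi_\mt$, and
\[
1+\|f-\xi_\mt\|^2=\|f\|^2\leq\|x^\circ\|^2\leq\|x\|^2\leq1+\epsilon^2.
\]
Moreover,
\[
\epsilon^{-1}\|Yp(L)f\|\leq\|p(L\oplus S)x^\circ\|
=\|p\|_2\,\|x^\circ\|\leq2\|p\|_2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:summand}
Let $n\geq2$, and let $P$ be a projection commuting with each $S_i$. If
$S$ has a wandering vector, then $P\cH$ or $P^\perp\cH$ contains a
wandering vector.
\end{prop}

\begin{proof}
Let $z$ be wandering, and suppose that $P\cH$ contains no wandering
vector. For $k\geq1$ put $\epsilon_k=20^{-k}$. The vectors $S_1S_2^kz$
are wandering, and they generate pairwise orthogonal invariant
subspaces, since no word ends in $12^k$ for two values of $k$. By Lemma
\ref{lem:small}, the $k$-th subspace contains a wandering vector $z_k$
with $\|Pz_k\|\leq\epsilon_k^2/2$. The isometric intertwiners $V_k$
determined by the $z_k$ have pairwise orthogonal ranges.

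Apply Lemma \ref{lem:cutoff} to the intertwiner
$\xi\mapsto PV_k\xi\oplus PV_{k+1}\xi$ for $S^{(2)}$. This gives $f_k$
in $\cF$ such that $\|f_k-\xi_\mt\|\leq\epsilon_k$ and, for every
polynomial $p$,
\begin{equation}\label{eq:cut}
\|PV_kp(L)f_k\|\leq2\epsilon_k\|p\|_2,\qquad
\|PV_{k+1}p(L)f_k\|\leq2\epsilon_k\|p\|_2.
\end{equation}
Put $f_0=0$, and define
\begin{equation}\label{eq:x}
x=\sum_{k\geq1}2^kV_k(f_k-f_{k-1}).
\end{equation}
The series converges absolutely, since
$\|f_k-f_{k-1}\|\leq2\epsilon_{k-1}$ for $k\geq2$.

Fix a polynomial $p$. The sum
\[
p(S)x=\sum_{k\geq1}2^kV_kp(L)(f_k-f_{k-1})
\]
is orthogonal, so $\|p(L)(f_k-f_{k-1})\|\leq2^{-k}\|p(S)x\|$ for each
$k$. The differences $f_k-f_{k-1}$ add up to $\xi_\mt$, and therefore
\[
\|p\|_2=\|p(L)\xi_\mt\|\leq\sum_{k\geq1}\|p(L)(f_k-f_{k-1})\|
\leq\|p(S)x\|.
\]
On the other hand, $f_k$ occurs only in the $k$-th and $(k+1)$-st terms
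of the sum, so \eqref{eq:cut} gives
\[
\|Pp(S)x\|\leq\sum_{k\geq1}(2^k+2^{k+1})\,2\epsilon_k\|p\|_2
=6\sum_{k\geq1}10^{-k}\|p\|_2=\tfrac23\|p\|_2.
\]
This proves \eqref{eq:goal}. Hence $\|p(S)P^\perp x\|\geq1/3$ whenever
$p_\mt=1$, and by Lemma \ref{lem:szego} there is a wandering vector in
$\cS[P^\perp x]\subseteq P^\perp\cH$.
\end{proof}

\begin{thm}[Kennedy]\label{thm:main}
Let $\cS$ be a free semigroup algebra with $n$ generators,
$1\leq n\leq\infty$. Then $\cS$ has a wandering vector if and only if
it is not a von Neumann algebra.
\end{thm}

\begin{proof}
If $z$ is wandering, then the invariant subspace $\cS_0[z]$ contains
$S_1z$ but not $S_1^*S_1z=z$, so $\cS$ is not self-adjoint.

Conversely, suppose that $\cS$ is not a von Neumann algebra. By Lemma
\ref{lem:ampliation}, there is a least $m$ such that $S^{(m)}$ has a
wandering vector $(x_1,\dots,x_m)$. If $n\geq2$, then $m=1$, for
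otherwise Proposition \ref{prop:summand} applied to
$S\oplus S^{(m-1)}$ would contradict minimality.

The case $n=1$ is classical (cf.\ \cite{Wer52}). If $S_1$ is not
unitary, any unit vector in $\ker S_1^*$ is wandering. If $S_1$ is
unitary, a vector is wandering exactly when its spectral measure is
normalized Lebesgue measure $\lambda$ on the circle. So the spectral
measures of the $x_j$ have the form $g_j\lambda$, for Borel functions
$g_j\geq0$ with $\sum_jg_j=1$. Partition the circle into Borel sets
$E_j$ with $g_j\geq1/m$ on $E_j$, and let $\varphi_j$ be $g_j^{-1/2}$
on $E_j$ and zero elsewhere. Then $\sum_j\varphi_j(S_1)x_j$ has
spectral measure $\sum_j\varphi_j^2g_j\lambda=\lambda$, and is
wandering.
\end{proof}

\begin{cor}\label{cor:typeL}
A free semigroup algebra of type L has a wandering vector.
\end{cor}

\begin{proof}
A von Neumann algebra other than $\mathbb{C}$ contains a non-trivial
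idempotent, so it suffices to recall why $\cL$ does not. Let $M_k$ be
the closed span of the $\xi_w$ with $w$ of length at least $k$. Each
$A$ in $\cL$ is a scalar plus an operator that maps every $M_k$ into
$M_{k+1}$. If $A$ is idempotent, the scalar is $0$ or $1$. Then one of
the idempotents $A$ and $I-A$ has range in $\bigcap_kM_k=\{0\}$.
\end{proof}

An algebra is \emph{reflexive} if it contains every operator that
preserves all of its invariant subspaces. This holds for von Neumann
algebras, and for free semigroup algebras with a wandering vector
(\cite[Theorem 4.1]{DLP05}, and \cite{Ded71} for $n=1$). So, as in
\cite{Ken11}, Theorem \ref{thm:main} has the following consequence.

\begin{cor}
All free semigroup algebras are reflexive.
\end{cor}

\section{Factorization and Hyper-reflexivity}\label{sec:hyper}

Nothing in this section is needed for Theorem \ref{thm:main}. We fix a
type L algebra $\cS$ with $n\geq2$ generators and, as in \cite{Ken11},
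treat $n$ as finite. Write $[x\otimes y]$ for the functional
$A\mapsto\ip{Ax}{y}$ on $\cS$. The algebra $\cS$ is
\emph{hyper-reflexive} with constant at most $C$ if, for every operator
$T$ on $\cH$,
\[
\operatorname{dist}(T,\cS)\leq
C\sup\{|\ip{Tx}{y}|:\|x\|,\|y\|\leq1,\ [x\otimes y]=0\}.
\]

\begin{defn}
The algebra $\cS$ has \emph{property $\mathbb{A}_1(1)$} if each
weak*-continuous functional $\pi$ with $\|\pi\|<1$ equals
$[x\otimes y]$ for some $x$ and $y$ in the unit ball of $\cH$. It has
\emph{property $\mathcal{X}_{0,1}$} if, for each such $\pi$, each
$\epsilon>0$ and all $h_1,\dots,h_q$ in $\cH$, there are $x$ and $y$ in
the unit ball such that $\pi-[x\otimes y]$, and all of the
$[x\otimes h_j]$ and $[h_j\otimes y]$, have norm less than $\epsilon$.
\end{defn}

We use the following results, all of which predate \cite{Ken11}.
\begin{enumerate}
\item[(a)] There is an isometric isomorphism $\Phi:\cL\to\cS$ with
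$\Phi(L_i)=S_i$, and it is a weak* homeomorphism \cite{DKP01}.
\item[(b)] The polynomials in $L$ are weak* dense in $\cL$, and $\cL$
has property $\mathbb{A}_1(1)$ \cite{DP99}.
\item[(c)] Each vector in $\cH$ lies in the range of an intertwiner
\cite[Corollary 2.5 and Theorem 2.7]{DLP05}.
\item[(d)] A weak*-closed algebra with property $\mathcal{X}_{0,1}$ is
hyper-reflexive with constant at most $3$ \cite{Ber98}.
\end{enumerate}
By (a) and (b), an isometric intertwiner $V$ satisfies
\begin{equation}\label{eq:transfer}
\ip{\Phi(A)V\xi}{V\eta}=\ip{A\xi}{\eta},\qquad A\in\cL,\quad
\xi,\eta\in\cF.
\end{equation}

Let $R_v$ be the isometry $\xi_w\mapsto\xi_{wv}$, which commutes with
$\cL$. The averaging in the next proof is due to Bercovici
\cite{Ber98}; see also \cite[Section 5]{Ken11}.

\begin{lem}\label{lem:average}
Given $h_1,\dots,h_q$ in $\cH$, there are isometric intertwiners $U_k$
such that $\|[U_k\xi\otimes h_j]\|\to0$ and
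$\|[h_j\otimes U_k\xi]\|\to0$ as $k\to\infty$, for every $j$ and every
$\xi$ in $\cF$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:typeL}, there is an isometric intertwiner $V$. By
(c), there are a bounded operator $X:\cF^{(q)}\to\cH$ with
$XL_i^{(q)}=S_iX$ and vectors $\zeta_j$ with $X\zeta_j=h_j$. The map
\[
\xi\oplus\zeta\mapsto(V\xi+X\zeta)\oplus\zeta
\]
from $\cF\oplus\cF^{(q)}$ to $\cH\oplus\cF^{(q)}$ is bounded below. Its
range $\cN$ contains each $h_j\oplus\zeta_j$, and contains $V\cF$ when
$\cH$ is identified with $\cH\oplus0$.

The restriction $T$ of $S\oplus L^{(q)}$ to $\cN$ is a row isometry
similar to $L^{(q+1)}$. By the Wold decomposition \cite{Pop89a}, it is
unitarily equivalent to $L^{(q+1)}$. Since the isometries $R_{12^k}$
have orthogonal ranges, there is therefore an isometry $J:\cN\to\cF$
with $JT_i=L_iJ$. Set
\[
W=VR_1J,\qquad U_k=k^{-1/2}\sum_{r=0}^{k-1}W^rVR_2.
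\]
Then $W$ is an isometry on $\cN$ that commutes with each $T_i$, and its
range is orthogonal to that of $VR_2$. So $U_k$ is an isometric
intertwiner with range in $V\cF\subseteq\cH$. The sum defining
$(W-I)U_k$ telescopes, and $W^*-I=-W^*(W-I)$, so both $(W-I)U_k$ and
$(W^*-I)U_k$ have norm at most $2k^{-1/2}$.

For $A$ in the unit ball of $\cL$, the restriction $\tilde A$ of
$\Phi(A)\oplus A^{(q)}$ to $\cN$ is a contraction commuting with $W$.
Hence for $\mu$ in $\cN$, both
\[
|\ip{\tilde A(W-I)\mu}{U_k\xi}|\quad\text{and}\quad
|\ip{\tilde AU_k\xi}{(W^*-I)\mu}|
\]
are at most $2k^{-1/2}\|\mu\|\|\xi\|$.

If $W\nu=\nu$, then $J\nu=(JV)R_1J\nu$. In the notation of Corollary
\ref{cor:typeL}, $R_1$ maps each $M_k$ into $M_{k+1}$, while $JV$
commutes with $L$ and so preserves each $M_k$. This forces $\nu=0$. A
contraction and its adjoint have the same fixed vectors, so $W-I$ and
$W^*-I$ both have dense range. It follows that for every $\nu$ in
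$\cN$, both $\ip{\tilde A\nu}{U_k\xi}$ and $\ip{\tilde AU_k\xi}{\nu}$
tend to zero uniformly for $\|A\|\leq1$. Take $\nu=h_j\oplus\zeta_j$.
\end{proof}

\begin{thm}[Kennedy]
A type L free semigroup algebra with $n\geq2$ generators has properties
$\mathbb{A}_1(1)$ and $\mathcal{X}_{0,1}$, and is hyper-reflexive with
constant at most $3$.
\end{thm}

\begin{proof}
Let $\pi$ be a weak*-continuous functional with $\|\pi\|<1$. By (a) and
(b), there are $\xi$ and $\eta$ in the unit ball of $\cF$ with
$\pi(\Phi(A))=\ip{A\xi}{\eta}$ for all $A$ in $\cL$. Given
$h_1,\dots,h_q$, take $U_k$ as in Lemma \ref{lem:average}. By
\eqref{eq:transfer}, $\pi=[U_k\xi\otimes U_k\eta]$ for every $k$. This
gives property $\mathbb{A}_1(1)$, and taking $k$ large gives property
$\mathcal{X}_{0,1}$. Now apply (d).
\end{proof}

\section{Concluding Remarks}

The proof of Proposition \ref{prop:summand} uses the second generator
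only to produce the vectors $z_k$. The following example, taken from
\cite{DKP01}, shows that one generator is not enough.

\begin{example}
The bilateral shift has a wandering vector. It is the direct sum of its
restrictions to the $L^2$ spaces of two complementary half circles.
Neither summand has a wandering vector, because no vector in either one
has Lebesgue measure on the whole circle as its spectral measure.
\end{example}

Proposition \ref{prop:summand} removes one summand at a time, so it is
essential that the ampliation in Lemma \ref{lem:ampliation} is finite.
For this reason our argument does not by itself give the later theorem
of \cite{Ken13}, that an absolutely continuous row isometry of size
$n\geq2$ has a wandering vector. There one initially knows only that
the infinite ampliation has one. It would be interesting to know
whether a series like \eqref{eq:x} can be used in that setting.

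\end{document}
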